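\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\e{\varepsilon}
\def\l{\lambda}
\def\p{\partial}
\def\s{\sigma}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\ft{\mathfrak{t}}
\def\fa{\mathfrak{a}}
\def\op#1{\mathcal{#1}}
\def\tn#1{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}
\allowdisplaybreaks
\title{\textbf{Thin waveguide with twisted boundary conditions:
sharp resolvent asymptotics for every overlap}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Laplacian in a strip of width $\e$ with twisted Dirichlet and
Neumann conditions, the Neumann parts overlapping along a segment of length
$2L$. We approximate its resolvent by a one-dimensional problem with error
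$\e^2$ in $L_2$ and $\e$ in $W_2^1$. The estimates are uniform in $L\geqslant0$
and both orders are optimal. At the threshold of the essential spectrum we find
the exact order of the distance to the Dirichlet-decoupled resolvent for all
$\e$ and $L$, and we describe the limits that arise near resonance. This
sharpens, and in two places corrects, results of Borisov and Cardone. We also
settle their conjecture on threshold eigenvalues for junctions of cylinders.
\end{abstract}

\section{Introduction}

This paper concerns the Laplacian in a straight strip of small width $\e$. The
Dirichlet condition is imposed on the lower side to the right of $x_1=L$ and on
the upper side to the left of $x_1=-L$. The rest of the boundary carries the
Neumann condition. Our purpose is to describe the resolvent with the best
possible error, assuming no relation between $L$ and $\e$.

The model goes back to Dittrich and K\v{r}\'{\i}\v{z} \cite{DK}. Borisov and
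Cardone \cite{BC1} showed that eigenvalues emerge from the essential spectrum
at certain critical values $\ell_1<\ell_2<\ldots$ of the ratio $\ell=L/\e$. In
\cite{BC2} they considered the limit $\e\to0$ in two regimes, $\ell$ fixed and
$L$ fixed. For a fixed critical $\ell$ they obtained norm resolvent convergence
in $L_2$ at the rate $\e^{1/2}$. In the remaining cases they stated convergence
to a Dirichlet-decoupled operator at the rates $\e^{3/2}$ in $L_2$ and
$\e^{1/2}$ in $W_2^1$. Their constants depend on $\ell$ or $L$. We know of no
later improvement for this model.

Related effects are known for other thin structures. For junctions of a fixed
shape, Molchanov and Vainberg \cite{MV} and Grieser \cite{Gr} expressed the
limiting vertex conditions through scattering at the threshold; criteria for
threshold resonances are given in \cite{BN}. A slight detuning of a resonant
junction produces a $\delta$-type coupling, see \cite{CE} for bent strips and
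\cite{CN} for periodic waveguides. Vertex conditions containing the spectral
parameter occur for Neumann networks with large vertices \cite{KZ}, \cite{EP},
and sharp resolvent estimates for them were proved in \cite{CEK}. In our
problem the junction has rescaled length $2\ell$, which may be arbitrarily
large, and it supports a propagating wave. Thus it passes through infinitely
many resonances, and results for a fixed junction do not give uniform bounds.

Our first result is a one-dimensional approximation with errors $\e^2$ in $L_2$
and $\e$ in $W_2^1$, with explicit constants independent of $L$. Next we find
the asymptotics of $\ell_n$. We then show that at the threshold the resolvent
is the Dirichlet-decoupled one plus an explicit operator of rank one, up to an
error of exact order $\min\{\e(1+L),1\}$. As a consequence, the rate $\e^{3/2}$
of \cite{BC2} fails already for $L=0$, and for fixed $L>0$ the resolvent has no
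limit. The last result concerns the conjecture made at the end of
\cite[Sec.~2]{BC2}.

The proofs are variational. We restrict the form to the form-orthogonal
complement of a subspace on which it is invertible. This Feshbach-type idea is
used in numerical and analytic homogenization, see \cite{MP}, \cite{CKS}.
Uniformity in $\ell$ comes from a reduction to one cross-section and from
monotonicity under stretching. The constants for large $\ell$ are computed by
the classical Wiener--Hopf method \cite{No}.

\section{Formulation of the problem and the main results}

Let $0<\e\leqslant1$, $L\geqslant0$, $\ell:=L/\e$, $k:=\pi/2$, and
$\Pi^{(\e)}:=\R\times(0,\e)$, $\Pi:=\Pi^{(1)}$. The operator $\op H^{(\e)}_L$
is associated with the form $(\nabla u,\nabla v)$ on the functions in
$W_2^1(\Pi^{(\e)})$ vanishing on
\[
\{x_1>L,\ x_2=0\}\cup\{x_1<-L,\ x_2=\e\}.
\]
The form domain of $\op H^{(1)}_\ell$ is denoted by $V$. For $0\leqslant
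E<\pi^2$ and $\l\in\C\setminus\R$ we put
\[
\op R:=\big(\op H^{(\e)}_L-E\e^{-2}-\l\big)^{-1},\qquad
\varkappa:=\frac{|\l|}{|\IM\l|},\qquad \nu:=\sqrt{-\l},\quad \RE\nu>0.
\]
The energies treated in \cite{BC2} are $E=0$ and the threshold $E=k^2$. Norms
without a subscript are $L_2$-norms or the corresponding operator norms.
Positive constants $c$, $C$ may depend on $\l$, but not on $\e$, $L$ or $n$,
and $X\asymp Y$ means $cY\leqslant X\leqslant CY$. We write
$(\Theta\otimes\Theta)f:=\Theta\int f\Theta$.

The first transverse mode in $\Pi$ is
\[
\chi:=\begin{cases}\chi_+:=\sqrt2\sin kx_2,& x_1>\ell,\\ 1,&|x_1|<\ell,\\
\chi_-:=\sqrt2\cos kx_2,& x_1<-\ell,\end{cases}
\qquad \chi^{(\e)}(x):=\e^{-1/2}\chi(x/\e).
\]
Let $Pu:=\int_0^1u\chi\,dx_2$, $u^\perp:=u-\chi Pu$, and
$P_\e f:=\int_0^\e f\chi^{(\e)}dx_2$. Derivatives and $W_2^1$-norms of
functions with jumps at $x_1=\pm\ell$ are understood piecewise. We set
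$\ft[u,v]:=(\nabla u,\nabla v)-E(u,v)$ and $\ft[u]:=\ft[u,u]$.

For a function $w(x_1)$ let $\Gamma w$ be the vector of its one-sided limits at
the ends of the overlap. It has four components, or two if $L=0$. Given such a
vector $\xi$, let $\Psi_\xi$ be the function $u^\perp$ minimizing
$\ft[u^\perp]$ over all $u\in V$ with $\Gamma Pu=\xi$. We check in
Section~\ref{s4} that it exists and is linear in $\xi$. The identities
\[
(A\xi,\xi')=\ft[\Psi_\xi,\Psi_{\xi'}],\qquad
(B\xi,\xi')=(\Psi_\xi,\Psi_{\xi'})
\]
define two matrices depending only on $\ell$ and $E$. For
$w\in W_2^1(\R\setminus\{\pm L\})$ let
\[
(J_\e w)(x):=w(x_1)\chi^{(\e)}(x)+\e^{-1/2}\Psi_{\Gamma w}(x/\e).
\]
The effective problem is to find $w\in W_2^1(\R\setminus\{\pm L\})$ such that
\begin{equation}\label{eff}
(w',h')+\Big(\Big(\frac{k^2\mathbf 1_{|x_1|>L}-E}{\e^2}-\l\Big)w,h\Big)
+\big((\e^{-1}A-\e\l B)\Gamma w,\Gamma h\big)=(f,J_\e h)
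\end{equation}
for all $h$ in the same space. It is an ordinary differential equation with
point conditions at $\pm L$. We put $\op Gf:=J_\e w$.

\begin{theorem}\label{th1}
For all $\e$, $L$, $E$, $\l$ as above, problem \eqref{eff} is uniquely solvable
and
\begin{equation}\label{main1}
\|\op R-\op G\|\leqslant\frac{\varkappa^2\e^2}{\pi^2-E},\qquad
\|\nabla(\op R-\op G)\|\leqslant\frac{\pi\varkappa^2\e}{\pi^2-E}.
\end{equation}
Both orders are optimal for every $L$:
\begin{equation}\label{opt1}
\|\op R-\op G\|\geqslant\frac{\e^2}{|9k^2-E-\e^2\l|},\qquad
\|\nabla(\op R-\op G)\|\geqslant\frac{3k\e}{|9k^2-E-\e^2\l|}.
\end{equation}
The first bound in \eqref{opt1} remains true if $\op G$ is replaced by any
bounded operator whose restriction to $\ker P_\e$ is compact.
\end{theorem}

In the next three statements $E=k^2$. By a bounded solution we mean one that is
locally in $W_2^1$ and has bounded $L_2$-norms over the cross-sections. We call
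$\ell$ critical if $-\Delta\phi=k^2\phi$ has a nonzero bounded solution in
$\Pi$ with the boundary conditions of $\op H^{(1)}_\ell$. Parity refers to the
map $(x_1,x_2)\mapsto(-x_1,1-x_2)$.

\begin{theorem}\label{th2}
The critical values form a sequence with $n-1+c\leqslant\ell_n<n-\frac12$,
$n\geqslant1$. The bounded solution $\phi_n$ is unique up to a factor, has
parity $\s_n:=(-1)^{n-1}$, and can be normalized by $P\phi_n=1$ for
$x_1>\ell_n$. Let
\[
\varphi_n:=\phi_n-\mathbf 1_{|x_1|>\ell_n}\chi P\phi_n,\qquad
m_n:=\|\varphi_n\|^2,\qquad b_n:=\|\p_1\varphi_n\|^2.
\]
Then $m_n\asymp b_n\asymp\ell_n$, $m_n=\ell_n+O(1)$, $b_n=k^2\ell_n+O(1)$, and
\begin{equation}\label{elln}
\ell_n=n-1+\frac{2\delta}{\pi}+O\big(e^{-\sqrt3\pi n}\big),\qquad
\delta:=\sum_{j=2}^\infty(-1)^j\arcsin\frac1j\approx0.3258.
\end{equation}
\end{theorem}

The existence, uniqueness and parity of $\phi_n$ are due to
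\cite[Ths.~2.2, 2.3]{BC1}. Our proof yields them again, together with the
uniform bounds and the asymptotics.

Define an isometry $I_\e\colon L_2(\R)\to L_2(\Pi^{(\e)})$ by
$I_\e w=w(x_1\mp L)\chi^{(\e)}$ for $\pm x_1>L$ and $I_\e w=0$ for $|x_1|<L$.
Let $\op H^D$ be $-d^2/dx_1^2$ on $\R$ with the Dirichlet condition at zero,
and $\op R^D:=I_\e(\op H^D-\l)^{-1}I_\e^*$. Given $\e$ and $L$, put
\begin{gather*}
n:=\lfloor\ell\rfloor+1,\quad \s:=\s_n,\quad d:=|\ell-\ell_n|,\quad
\eta:=\e(1+L),\quad s:=\ell/\ell_n,\\
\alpha:=\e^{-1}(s^{-1}-s)b_n,\qquad M:=\e s\,m_n .
\end{gather*}
Let $e_\s$ be $e^{-\nu x_1}$ for $x_1>0$ and $\s e^{\nu x_1}$ for $x_1<0$, and
\[
\Theta(x):=(I_\e e_\s)(x)+\e^{-1/2}\varphi_n\Big(\frac{x_1}{s\e},\frac{x_2}{\e}\Big),
\qquad \op K:=\frac{\Theta\otimes\Theta}{2\nu+\alpha-\l M}.
\]
For $L=0$ we set $\op K:=0$.

\begin{theorem}\label{th3}
For all $0<\e\leqslant1$ and $L\geqslant0$,
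\begin{align}
\|\op R-\op R^D-\op K\|&\asymp\min\{\eta,1\},\label{main2}\\
\|\op R-\op R^D\|&\asymp\frac{\eta}{\eta+d}.\label{main3}
\end{align}
\end{theorem}

\begin{corollary}\label{cor}
Let $\e\to0$ along a sequence, with $L$ depending on $\e$.

\textup{(i)} $\|\op R-\op R^D\|\to0$ if and only if $d/\eta\to\infty$.

\textup{(ii)} Suppose that $L\to L_0<\infty$, $\s$ is constant, and
$(\ell-\ell_n)/\e\to\tau\in\R$. Put $\beta:=2b_n/\ell_n$ if $n$ is constant and
$\beta:=\pi^2/2$ if $n\to\infty$. In these two cases $I_\e^*\op RI_\e$
converges in norm to the solution operator $\op R_0$ of the problem
$-w''-\l w=f$ on $\R\setminus\{0\}$,
\begin{equation}\label{bc}
w(+0)=\s w(-0),\qquad w'(+0)-\s w'(-0)=-(\beta\tau+\l L_0)\,w(+0).
\end{equation}
If $L_0=0$, then also $\|\op R-I_\e\op R_0I_\e^*\|\to0$.

\textup{(iii)} For fixed $L>0$ every pair $(\s,\tau)$ occurs along some
sequence. Hence $I_\e^*\op RI_\e$ has no limit as $\e\to0$, even weakly.
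\end{corollary}

The last theorem deals with a general junction $\Omega$ in any dimension. It
consists of a bounded Lipschitz domain and finitely many disjoint
half-cylinders with bounded connected Lipschitz cross-sections. The boundary is
split into a Dirichlet and a Neumann part, and on each half-cylinder the
splitting does not vary along the axis. Let $E$ be the least eigenvalue of the
cross-section problems. Suppose it is attained on $N$ half-cylinders, with
normalized real eigenfunctions $\chi_j$. A bounded solution of
$-\Delta\phi=E\phi$ tends to $q_j\chi_j$ in the $j$th of them. Let
$K\subset\C^N$ be the space of all vectors $q$ so obtained, and let $\op H_K$
be $-d^2/dt^2$ in $L_2(\R_+;\C^N)$ with $w(0)\in K$, $w'(0)\perp K$.

Let $\op H^{(\e)}$ be the Laplacian in $\e\Omega$ and $\op P_\e$ the orthogonal
projection onto $\ker(\op H^{(\e)}-E\e^{-2})$. Here $I_\e$ is the isometry that
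multiplies $w_j$ by the rescaled and normalized $\chi_j$, and the constants may
depend on $\Omega$.

\begin{theorem}\label{th4}
For sufficiently small $\e$ the norm of
\[
\big(\op H^{(\e)}-E\e^{-2}-\l\big)^{-1}+\l^{-1}\op P_\e
-I_\e(\op H_K-\l)^{-1}I_\e^*
\]
is at most $C\e$ if $K=\{0\}$, and is of exact order $\e^{1/2}$ otherwise.
\end{theorem}

We now compare these results with \cite{BC2}. Theorem~\ref{th1} gives better
exponents in all the cases considered there, including a $W_2^1$-estimate for
critical $\ell$, and it covers all other relations between $L$ and $\e$. The
price is the corrector $\Psi$ and the matrices $A$, $B$, which we do not
compute in closed form. Theorem~\ref{th3} confirms the limit operators found in
\cite{BC2} for fixed $\ell$; the critical ones correspond to $\tau=L_0=0$ in
\eqref{bc}.

Two statements of \cite{BC2} have to be corrected. First, for $L=0$ the
approximation in \cite[Th.~2.1]{BC2} is $\op R^D$, and by \eqref{main3} its
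error has order $\e$ rather than $\e^{3/2}$. For $L=0$ we also have
$\|\nabla u\|\geqslant k\e^{-1}\|u\|$ on the form domain, so this error does
not tend to zero in $W_2^1$. The cause is the slowly decaying first mode, whose
rescaled norm exceeds its amplitude by a factor of order $\e^{-1/2}$. Second,
for fixed $L>0$ and $E=k^2$ the approximation in \cite[Th.~2.2]{BC2} is again
$\op R^D$. By \eqref{main3} the error stays bounded away from zero along
$\e=L/\ell_n$. Here the cause is a standing wave in the overlap.

It was conjectured in \cite{BC2} that a threshold eigenvalue contributes a pole
to the leading term, with the eigenprojection as its residue.
Theorem~\ref{th4} proves this in the operator norm, with residue $-\op P_\e$,
and shows that the pole has the same order in $\e$ as the one-dimensional
resolvent. Such poles are familiar from threshold expansions in weighted spaces
\cite{JK}, and the vertex conditions of $\op H_K$ are those of \cite{MV},
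\cite{Gr}.

\section{Preliminaries}

We work in $\Pi$. The unitary dilation turns $\op R$ into $\e^2R$, where
\[
R:=(\op H^{(1)}_\ell-E-\zeta)^{-1},\qquad \zeta:=\e^2\l,\qquad \mu:=\e\nu .
\]
In the same way $\op R^D$ becomes $\e^2R^D$. For a closed subspace $Y\subset V$
let $G_Y(\zeta)f$ be the element $y\in Y$ such that
$\ft[y,h]-\zeta(y,h)=(f,h)$ for all $h\in Y$. The operator $G_Y$ is the
resolvent of a self-adjoint operator in the $L_2$-closure of $Y$, extended by
zero, and $R=G_V$. By the spectral theorem,
\begin{equation}\label{gal}
G_Y(\zeta)^*=G_Y(\bar\zeta),\qquad \|G_Y\|\leqslant|\IM\zeta|^{-1},\qquad
\|I+\zeta G_Y\|\leqslant\varkappa .
\end{equation}
The second transverse eigenvalue is $\pi^2$ for $|x_1|<\ell$ and $9k^2$ for
$|x_1|>\ell$. Hence every $z=u^\perp$ with $u\in V$ satisfies
\begin{equation}\label{gap}
\|\nabla z\|\geqslant\pi\|z\|,\qquad
\ft[z]\geqslant(1-E/\pi^2)\|\nabla z\|^2 .
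\end{equation}

In the rest of this section $E=k^2$. We remove the first mode outside the
overlap by setting
\[
Qu:=u-\mathbf 1_{|x_1|>\ell}\chi Pu,\qquad \op V=\op V_\ell:=QV,\qquad
q_\pm(Qu):=(Pu)(\pm(\ell+0)).
\]
For $v\in\op V$ we have
\begin{equation}\label{jump}
q_+\chi_+-q_-\chi_-=\int_{-\ell}^\ell\p_1v\,dx_1-v(\ell+0,\cdot)+v(-\ell-0,\cdot).
\end{equation}
Since $\chi_\pm$ are linearly independent, $q=(q_+,q_-)$ is a well-defined
bounded map on $\op V$ with the piecewise $W_2^1$-norm. Thus $u\in V$ is the
same as a pair $(w,v)$, where $w=Pu$ on $|x_1|>\ell$, $v=Qu$, and
$w(\pm\ell)=q_\pm(v)$. Moreover,
\[
\|u\|^2=\|w\|^2+\|v\|^2,\qquad \ft[u]=\|w'\|^2+\ft[v].
\]
On $\op V$ the form $\ft$ becomes coercive after adding a multiple of the
compact term $\int_{|x_1|<\ell}|v|^2$. So the Fredholm alternative holds on
each closed subspace of $\op V$. A bounded solution has a constant first mode
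and decaying higher modes for $\pm x_1>\ell$. Therefore $Q$ maps the bounded
solutions bijectively onto the kernel of $\ft$ in $\op V$.

For $F\in L_2(\Pi)$ and $p\in\C^2$ we write
\[
\Lambda(h):=(F,h)+(p,q(h)),\qquad \tn\Lambda:=\sqrt{1+\ell}\,\|F\|+|p| .
\]

\begin{lemma}\label{comp}
Let $\op V=\op N\dotplus\op X$, where $\op N$ is finite-dimensional, $\op X$ is
closed, and the two are $\ft$-orthogonal. Suppose that for each $\Lambda$ there
is a unique $S\Lambda\in\op X$ with $\ft[S\Lambda,h]=\Lambda(h)$ for all
$h\in\op X$, and that
\begin{equation}\label{Sest}
|\Lambda(S\Lambda)|\leqslant C\tn\Lambda^2 .
\end{equation}
Then $\e^2\|R-G_Y\|\leqslant C\e(1+L)$ for $Y:=\{u\in V:Qu\in\op N\}$.

Suppose also that $\op N$ has a real basis $v_j$ that is orthogonal for each of
the forms $(u,v)$, $\ft[u,v]$, $(q(u),q(v))$. Let
$e_j:=q_\pm(v_j)e^{-\mu(|x_1|-\ell)}\chi$ for $\pm x_1>\ell$ and $e_j:=0$
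elsewhere. Then
\begin{equation}\label{krein}
G_Y=R^D+\sum_j\frac{(v_j+e_j)\otimes(v_j+e_j)}
{\mu|q(v_j)|^2+\ft[v_j]-\zeta\|v_j\|^2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $Rf=(w,v)$ and $p:=(w'(\ell),-w'(-\ell))$. Integration by parts gives
$-w''-\zeta w=Pf$ for $|x_1|>\ell$ and
\begin{equation}\label{core}
\ft[v,h]=\Lambda(h):=(Qf+\zeta v,h)+(p,q(h)),\qquad h\in\op V.
\end{equation}
By \eqref{gal}, $\|Qf+\zeta v\|$ and $\|w''\|$ do not exceed $\varkappa\|f\|$,
and $\|w\|\leqslant C\e^{-2}\|f\|$. The half-line inequality
$|p|\leqslant C\|w\|^{1/4}\|w''\|^{3/4}$ then yields
\[
\tn\Lambda^2\leqslant C(1+\ell+\e^{-1})\|f\|^2 .
\]
The pair $G_Y(\bar\zeta)\tilde f=(\tilde w,\tilde v)$ satisfies the same
relations with $\bar\zeta$, $\tilde f$, $\tilde p$, $\tilde\Lambda$, except
that \eqref{core} holds only for $h\in\op N$. Green's formula on the half-lines
gives
\[
(w,P\tilde f)-(Pf,\tilde w)=(q(v),\tilde p)-(p,q(\tilde v)).
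\]
Adding $(v,Q\tilde f)-(Qf,\tilde v)$, we obtain
$((R-G_Y)f,\tilde f)=\overline{\tilde\Lambda(v)}-\Lambda(\tilde v)$. Now
$v=v_{\op N}+S\Lambda$ with $v_{\op N}\in\op N$, and
$\Lambda(\tilde v)=\ft[v_{\op N},\tilde v]=\overline{\tilde\Lambda(v_{\op N})}$.
Hence
\[
((R-G_Y)f,\tilde f)=\overline{\tilde\Lambda(S\Lambda)}.
\]
The form $\tilde\Lambda(S\Lambda)=\ft[S\tilde\Lambda,S\Lambda]$ is Hermitian,
so polarization in \eqref{Sest} gives
\begin{equation}\label{pol}
|\tilde\Lambda(S\Lambda)|\leqslant C\tn\Lambda\,\tn{\tilde\Lambda}.
\end{equation}
The estimate follows because $\e^2(1+\ell+\e^{-1})\leqslant2\e(1+L)$.

The equation on the half-lines shows that $G_Yf=R^Df+\sum_ja_j(v_j+e_j)$ with
some numbers $a_j$. For this function
$(p,q(v_j))=\int fe_j-\mu a_j|q(v_j)|^2$. Taking $h=v_j$ in the analogue of
\eqref{core} determines $a_j$ and proves \eqref{krein}.
\end{proof}

\begin{lemma}\label{small}
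There is $\ell_*\in(0,\frac12)$ such that
$\|v\|_{W_2^1}^2+|q(v)|^2\leqslant C\ft[v]$ for all $v\in\op V_\ell$ and
$0\leqslant\ell\leqslant\ell_*$.
\end{lemma}

\begin{proof}
Let $\ell\leqslant1$. Over $|x_1|>\ell$ we have
$\|\nabla v\|^2\geqslant9k^2\|v\|^2$, so the outer traces of $v$ are bounded by
$C\|\nabla v\|$. By \eqref{jump} so is $|q(v)|$. Hence so are the inner traces,
and so is $\|v(x_1,\cdot)\|$ for every $|x_1|<\ell$. Therefore
$k^2\|v\|^2\leqslant(\frac19+C\ell)\|\nabla v\|^2$, which proves the lemma.
\end{proof}

Now let $\ell\geqslant\ell_*$, and let $\op V^\s$ consist of the functions in
$\op V$ of parity $\s=\pm1$. For $v\in\op V^\s$ put $w_0:=Pv$ on
$(-\ell,\ell)$, $z:=v^\perp$, and $\psi:=v(\ell-0,\cdot)$. Then
\[
\tfrac12\ft[v]=\int_0^\ell(|w_0'|^2-k^2|w_0|^2)\,dx_1+\tfrac12\ft[z],\qquad
w_0(\ell)=a:=(\psi,1),\qquad q_+=(\psi,\chi_+).
\]
By separation of variables, the least value of $\frac12\ft[z]$ for a given
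$\psi$ is
\begin{gather*}
\fa_{\ell,\s}[\psi]=\sum_{m\geqslant1}\kappa_m|\psi_m^+|^2
+\sum_{m\geqslant1}K_m(\tanh K_m\ell)^{\s(-1)^m}|\psi_m^0|^2,\\
\kappa_m:=\pi\sqrt{m(m+1)},\qquad K_m:=k\sqrt{4m^2-1},
\end{gather*}
where $\psi_m^+:=(\psi,\sqrt2\sin(2m+1)kx_2)$ and
$\psi_m^0:=(\psi,\sqrt2\cos\pi mx_2)$. Every $\psi$ with finite
$\fa_{\ell,\s}[\psi]$ occurs. The two sums control the squared distances from
$\psi$ to the distinct lines $\C\chi_+$ and $\C1$, so
$\fa_{\ell,\s}[\psi]\geqslant c\|\psi\|^2$. Consequently $a$ and $q_+$ are
functionals of $z$, and
\begin{equation}\label{aq}
|a(z)|^2+|q_+(z)|^2+\|z\|^2_{W_2^1}\leqslant C\ft[z].
\end{equation}
Let $\rho=\rho_\s(\ell)$ be the minimum of $\frac12\ft[z]$ under the constraint
$a(z)=1$. The minimizer $z_*$ is real and satisfies
$\frac12\ft[z_*,z]=\rho\,\overline{a(z)}$.

Suppose that $\ft[v,h]=\Lambda(h)$ on $\op V^\s$, with $\Lambda$ of parity
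$\s$. Let $z_\Lambda$ represent the functional $z\mapsto(F,z)+(p,q(z))$ in the
scalar product $\ft$. By \eqref{aq}, $\ft[z_\Lambda]\leqslant C(\|F\|+|p|)^2$.
Integrating by parts, we see that the problem is equivalent to
\begin{equation}\label{ode}
\begin{gathered}
-w_0''-k^2w_0=PF,\qquad w_0(-x_1)=\s w_0(x_1),\\
w_0'(\ell)+\rho w_0(\ell)=\rho\,a(z_\Lambda),\qquad
z=z_\Lambda-\rho^{-1}w_0'(\ell)z_*.
\end{gathered}
\end{equation}
The homogeneous equation has the solution $\cos(kx_1-\theta_\s)$ of parity
$\s$, where $\theta_+:=0$ and $\theta_-:=\pi/2$.

\begin{lemma}\label{rho}
For $\ell\geqslant\ell_*$ the function $\rho_\s$ is continuous,
$\rho_\s\asymp1$, and $\rho_\s(\ell)/\ell$ is nonincreasing. If
$\ell\geqslant\frac12$, then $\rho_\s(\ell)<k$. Whenever
$\rho_\s(\ell)\leqslant k$, we have $|q_+(z_*)|\asymp1$.
\end{lemma}

\begin{proof}
Continuity and monotonicity follow from the formula for $\fa_{\ell,\s}$,
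because $\ell^{-1}$ and $\ell^{-1}(\tanh K_m\ell)^{\pm1}$ decrease. The lower
bound follows from \eqref{aq}. The test function $\psi=k\sin kx_2$ has $a=1$,
$\psi_m^+=0$ and $\psi_m^0=-\sqrt2/(4m^2-1)$. Since $\sum(4m^2-1)^{-1}=\frac12$,
\[
\rho\leqslant\pi\coth(K_1\ell)\sum_{m\geqslant1}(4m^2-1)^{-3/2}
\leqslant\frac{k}{\sqrt3}\coth K_1\ell .
\]
For $\ell\geqslant\frac12$ we have $\coth K_1\ell<\coth1<\sqrt3$. Finally, the
minimizer satisfies
\[
\rho\geqslant\kappa_1\|\psi-q_+\chi_+\|^2
\geqslant\sqrt2\,\pi\Big|1-\frac{2\sqrt2}{\pi}q_+\Big|^2 .
\]
If $\rho\leqslant k$, the last modulus is at most $8^{-1/4}<1$.
\end{proof}

\begin{lemma}\label{WH}
As $\ell\to\infty$,
\[
\rho_\s(\ell)=k\tan\delta+O(e^{-\sqrt3\pi\ell}),\qquad
q_+(z_*)=1/\cos\delta+O(e^{-\sqrt3\pi\ell}).
\]
\end{lemma}

\begin{proof}
Let $\fa_\infty$ be the form $\fa_{\ell,\s}$ with every $\tanh$ replaced by
one. Then $|\fa_{\ell,\s}-\fa_\infty|\leqslant Ce^{-\sqrt3\pi\ell}\fa_\infty$.
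So the minima, and the minimizers in the norm of $\fa_\infty$, differ by
$O(e^{-\sqrt3\pi\ell})$. It remains to solve the problem for $\fa_\infty$. Put
\[
W(\xi):=\prod_{m\geqslant1}\frac{1-\xi/\kappa_m}{1-\xi/K_m},\qquad
\omega^2:=\xi^2+k^2 .
\]
Replacing $\kappa_m$ by $\pi(m+\frac12)$ and $K_m$ by $\pi m$ changes the $m$th
factor by a factor $1+O(m^{-2})$, uniformly in $\RE\xi\leqslant1$. The new
product equals $\Gamma(\frac32)\Gamma(1-\xi/\pi)/\Gamma(\frac32-\xi/\pi)$.
Hence $|W(\xi)|\asymp(1+|\xi|)^{-1/2}$ for $\RE\xi\leqslant1$. The product
expansions
\[
\frac{\sin\omega}{\omega}=\frac2\pi\prod_{m\geqslant1}\Big(1-\frac{\xi^2}{K_m^2}\Big),
\qquad
\cos\omega=-\frac{\xi^2}{\pi}\prod_{m\geqslant1}\Big(1-\frac{\xi^2}{\kappa_m^2}\Big)
\]
give
\begin{equation}\label{fact}
\omega\tan\omega=-\frac{2(\xi^2+k^2)}{\xi^2W(\xi)W(-\xi)} .
\end{equation}
Letting $\xi\to ik$, we find $|W(ik)|^2=8/\pi^2$. The argument of the $m$th
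factor of $W(ik)$ is $\arcsin\frac1{2m}-\arcsin\frac1{2m+1}$. Thus
$W(ik)=\frac{2\sqrt2}{\pi}e^{i\delta}$. Define in $\Pi$
\begin{gather*}
U(x):=\frac1{2\pi i}\int_{\RE\xi=1}\frac{\xi W(\xi)}{\xi^2+k^2}\,
\frac{\cos\omega(1-x_2)}{\cos\omega}\,e^{\xi x_1}\,d\xi,\\
u_\infty:=\cos(kx_1+\delta)-\frac{\pi}{2\sqrt2}\,U .
\end{gather*}
For large $\xi$ with $|\RE\xi|\leqslant1$, the first fraction in the integrand
is $O(|\xi|^{-3/2})$. The second is $O(e^{-|\xi|x_2})$, and its derivative in
$x_2$ is $O(|\xi|e^{-|\xi|x_2})$. By Plancherel's theorem
$e^{-x_1}U\in W_2^1(\Pi)$. Clearly $-\Delta u_\infty=k^2u_\infty$, and
$\p_2u_\infty=0$ for $x_2=1$.

For $x_2=0$ and $x_1>0$ we close the contour to the left. The residues at
$\pm ik$ add up to $\frac{2\sqrt2}{\pi}\cos(kx_1+\delta)$, so $u_\infty=0$
there. By \eqref{fact}, the Laplace transform of $\p_2U(\cdot,0)$ is
$-2/(\xi W(-\xi))$, which is holomorphic and bounded for $\RE\xi\geqslant1$.
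Hence the distribution $\p_2u_\infty(\cdot,0)$ is supported in
$x_1\geqslant0$. A test function vanishing on $\{x_1>0,\,x_2=0\}$ is the limit
of its left translates. So $u_\infty$ is a weak solution with the Dirichlet
condition on this half-line and the Neumann condition elsewhere.

Shifting the contour to $\RE\xi=-1$, we collect the residues at $\pm ik$ and
the residue $-\frac4\pi\sin kx_2$ at zero. This shows that
$e^{x_1}(u_\infty-\chi_+)\in W_2^1(\Pi)$. Therefore the first mode of
$u_\infty$ is $\cos(kx_1+\delta)$ for $x_1<0$ and $\chi_+$ for $x_1>0$, and the
higher modes decay. The trace $\psi_\infty:=u_\infty(0,\cdot)$ thus has
$a=\cos\delta$ and $q_+=1$, and the weak formulation gives
$\fa_\infty[\psi_\infty,\psi]=k\sin\delta\,\overline{(\psi,1)}$. Hence
$\psi_\infty/\cos\delta$ is the minimizer and the minimum is $k\tan\delta$.
\end{proof}

\section{Proof of Theorem~\ref{th1}}\label{s4}

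Let $X:=\{u\in V:Pu=0\}$. Since $1$, $\chi_+$, $\chi_-$ are linearly
independent, there are functions in $C_0^\infty(0,1)$ having any prescribed
scalar products with them. So every vector $\xi$ equals $\Gamma Pu$ for some
$u\in V$. If $\Gamma w=0$, then $w\chi\in V$. It follows that the set
$\{u^\perp:u\in V,\ \Gamma Pu=\xi\}$ is a translate of $X$. By \eqref{gap} it
contains a unique minimizer $\Psi_\xi$. This function is characterized by
$\ft[\Psi_\xi,h]=0$ for $h\in X$, and so it is linear in $\xi$.

The functions $w\chi+\Psi_{\Gamma w}$, $w\in W_2^1(\R\setminus\{\pm\ell\})$,
belong to $V$ and form the $\ft$-orthogonal complement $Y$ of $X$, and
$V=Y\dotplus X$. The terms $w\chi$ and $\Psi_{\Gamma w}$ are orthogonal both in
$L_2$ and for $\ft$. Hence \eqref{eff} is the problem defining $G_Y$, written
in the original variables. In particular, it is uniquely solvable and $\op G$
corresponds to $\e^2G_Y$.

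Let $y:=G_Yf$, and let $z\in X$ solve $\ft[z,h]=(f+\zeta y,h)$ for $h\in X$. By
\eqref{gal} and \eqref{gap},
\[
\pi\|z\|\leqslant\|\nabla z\|\leqslant\frac{\pi\varkappa}{\pi^2-E}\|f\| .
\]
The identity $\ft[y+z,h]=(f+\zeta y,h)$ holds for $h\in Y$ and for $h\in X$,
hence for all $h\in V$. It means that $y+z=R(f-\zeta z)$, that is,
\[
Rf-G_Yf=(I+\zeta R)z .
\]
The operator $I+\zeta R$ has norm at most $\varkappa$ and commutes with
$(\op H^{(1)}_\ell)^{1/2}$. Thus it increases neither $\|z\|$ nor
$\|\nabla z\|$ by more than the factor $\varkappa$. Rescaling gives
\eqref{main1}.

For the lower bounds take $h\in C_0^\infty(1,2)$ with $\|h\|=1$, and put
\[
u_j:=j^{-1/2}h\big((x_1-\ell)/j\big)\sqrt2\sin3kx_2,\qquad f_j:=R^{-1}u_j .
\]
Then $Pf_j=0$, $f_j\to0$ weakly, and
\[
\|u_j\|=1,\qquad \|\nabla u_j\|\to3k,\qquad \|f_j\|\to|9k^2-E-\zeta| .
\]
An operator that is compact on $\ker P$ sends $f_j$ to a sequence tending to
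zero in norm. On $\ker P$ the operator $G_Y$ has finite rank, so $G_Yf_j\to0$
even in $W_2^1$. This proves \eqref{opt1} and the last assertion. \qed

\section{Proof of Theorem~\ref{th2}}

By Lemma~\ref{small} there are no critical values in $[0,\ell_*]$. For larger
$\ell$ we apply \eqref{ode} with $\Lambda=0$. The kernel of $\ft$ in $\op V^\s$
is at most one-dimensional, and it is nontrivial exactly when
$k\tan(k\ell-\theta_\s)=\rho_\s(\ell)$. Since $\rho_\s>0$, this requires
$\ell\in(n-1,n)$ and $\s=\s_n$ for some $n$. The equation then reads
\begin{equation}\label{sec}
k\tan k(\ell-n+1)=\rho_{\s_n}(\ell).
\end{equation}
After division by $\ell$, the left side strictly increases and the right side
does not increase. At $\ell=n-\frac12$ the left side is the larger one by
Lemma~\ref{rho}. At $\ell=n-1$, $n\geqslant2$, it is the smaller one. It is
also the smaller one for $n=1$ and $\ell=\ell_*$. Indeed, the function with
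$w_0=\cos kx_1$ and $z=w_0(\ell_*)z_*$ has
$\frac12\ft=(\rho_+-k\tan k\ell_*)\cos^2k\ell_*$, and this is positive by
Lemma~\ref{small}.

So \eqref{sec} has exactly one root $\ell_n$, and $\ell_n<n-\frac12$. At this
root $c\leqslant\rho<k$, and hence $\ell_n\geqslant n-1+c$. The kernel consists
of the functions with
\[
w_0=D\cos(kx_1-\theta_{\s_n}),\qquad z=w_0(\ell_n)z_* .
\]
By Lemma~\ref{rho} the normalization $q_+=1$ is possible. It gives $D=D_n$ with
\[
|D_n|\cos k(\ell_n-n+1)\,|q_+(z_*)|=1 .
\]
Thus $|D_n|\asymp1$ and $\|z\|_{W_2^1}\leqslant C$. Since
$m_n=\|w_0\|^2+\|z\|^2$ and $b_n=\|w_0'\|^2+\|\p_1z\|^2$, we obtain
$m_n\asymp b_n\asymp\ell_n$ and
\[
m_n=D_n^2\ell_n+O(1),\qquad b_n=k^2D_n^2\ell_n+O(1).
\]
Lemma~\ref{WH} and \eqref{sec} give \eqref{elln}, and then
$|D_n|=1+O(e^{-\sqrt3\pi n})$. This completes the proof. \qed

\section{Proof of Theorem~\ref{th3} and Corollary~\ref{cor}}

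Let $n-1\leqslant\ell\leqslant n$ and $\ell>0$. The stretching
$(T_sv)(x):=v(x_1/s,x_2)$ maps $\op V_{\ell_n}$ onto $\op V_\ell$ and preserves
$q$. With $\ft_1[u,v]:=(\p_1u,\p_1v)$ and $\ft_2:=\ft-\ft_1$ we have
\[
\ft[T_su,T_sv]=s^{-1}\ft_1[u,v]+s\,\ft_2[u,v].
\]
Put $\varphi:=T_s\varphi_n$. As $\varphi_n$ lies in the kernel of
$\ft_1+\ft_2$,
\begin{equation}\label{str}
\ft[\varphi,T_sv]=(s^{-1}-s)\ft_1[\varphi_n,v],\qquad
\ft[\varphi]=\e\alpha,\qquad \|\varphi\|^2=M/\e .
\end{equation}
Hence the subspaces
\[
\op N:=\C\varphi,\qquad \op X:=\{v\in\op V_\ell:\ft_1[v,\varphi]=0\}
\]
are complementary and $\ft$-orthogonal. For $\ell=0$ we take $\op N:=\{0\}$ and
$\op X:=\op V$.

\begin{lemma}\label{unif}
The operator $S$ exists, and \eqref{Sest} holds with a constant independent of
$\ell$.
\end{lemma}

\begin{proof}
For $\ell\leqslant\ell_*$ this follows from Lemma~\ref{small}. So let
$\ell\in[\ell_-,n]$, where $\ell_-:=\max\{n-1,\ell_*\}$. A null vector of $\ft$
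in $\op X$ is a null vector in $\op V$. By Theorem~\ref{th2} it is a multiple
of $\varphi$, and so it vanishes. Hence $S$ exists by the Fredholm alternative.

We first prove \eqref{Sest} at the endpoints. The case $\ell=\ell_*$ is already
done, so let $\ell$ be a positive integer. Let $v$ solve $\ft[v,h]=\Lambda(h)$
on the whole of $\op V$. We treat each parity separately by \eqref{ode} and
write
\[
w_0=D\cos(kx_1-\theta_\s)-\frac1k\int_0^{x_1}\sin k(x_1-t)\,(PF)(t)\,dt .
\]
The integral term and its derivative are bounded by $C\sqrt\ell\,\|F\|$. In the
boundary condition, $D$ has the coefficient
$\rho\cos(k\ell-\theta_\s)-k\sin(k\ell-\theta_\s)$. For integer $\ell$ it
equals $\pm\rho$ or $\pm k$. Therefore $|D|\leqslant C\tn\Lambda$. It follows
that $\|v\|\leqslant C\sqrt\ell\,\tn\Lambda$ and
$|q(v)|\leqslant C\tn\Lambda$, whence $|\Lambda(v)|\leqslant C\tn\Lambda^2$.
By orthogonality,
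\[
\Lambda(S\Lambda)=\Lambda(v)-|\Lambda(\varphi)|^2/\ft[\varphi].
\]
Theorem~\ref{th2} gives $|\Lambda(\varphi)|\leqslant C\tn\Lambda$ and
$|\ft[\varphi]|\geqslant c|\ell-\ell_n|\geqslant c$. This proves \eqref{Sest}
at the endpoints.

As $\ell$ runs over $[\ell_-,n]$, the number $s$ stays in a compact subset of
$(0,\infty)$ independent of $n$. Thus $T_s$ changes $\tn\cdot$ only by bounded
factors. The space $\op X_n:=T_s^{-1}\op X$ does not depend on $s$. Fix a
functional $\Lambda$ on $\op V_{\ell_n}$, and let $v_s\in\op X_n$ solve
$(s^{-2}\ft_1+\ft_2)[v_s,h]=\Lambda(h)$ for $h\in\op X_n$. The number
$\Lambda(v_s)$ is real, and differentiation gives
\[
\frac{d}{ds}\Lambda(v_s)=2s^{-3}\ft_1[v_s]\geqslant0 .
\]
So $\Lambda(v_s)$ lies between its values at the endpoints, which are bounded
in modulus by $C\tn\Lambda^2$. This proves the lemma.
\end{proof}

We apply Lemma~\ref{comp}. By \eqref{krein} and \eqref{str}, $\e^2G_Y$
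corresponds to $\op R^D+\op K$. Together with the norm bound in \eqref{gal},
this gives the upper bound in \eqref{main2}.

The operator $\op K$ annihilates the functions of the opposite parity
$\s':=-\s$. The next lemma therefore gives the lower bound in \eqref{main2},
and also shows that $\|\op R-\op R^D\|\geqslant c\min\{\eta,1\}$.

\begin{lemma}\label{low}
On the functions of parity $\s'$, the norm of $\e^2(R-R^D)$ is at least
$c\min\{\eta,1\}$.
\end{lemma}

\begin{proof}
Suppose first that $L\geqslant1$, so that $\ell\geqslant1$. Fix a nonzero even
$h\in C_0^\infty(-1,1)$, and let $u:=h(x_1/\ell)\cos(kx_1-\theta_{\s'})$ and
$f:=R^{-1}u$. Then $R^Df=0$ and $\|f\|\leqslant C(\ell^{-1}+\e^2)\|u\|$. Hence
the norm in question is at least $c\,\e L/(1+\e L)$, as required.

Now let $L\leqslant1$. Put
$\Lambda_0(h):=\overline{q_+(h)}+\s'\overline{q_-(h)}$ and $g:=S\Lambda_0$. The
function $g$ is real and has parity $\s'$. Note that
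$\op V^{\s'}\subset\op X$, and that $\gamma:=q_+(g)=\frac12\ft[g]$. By
\eqref{pol}, $|\gamma|\leqslant C$ and $\|g\|\leqslant C\sqrt{1+\ell}$.

We claim that $\gamma\geqslant c$. On $(-\ell,\ell)$ we have
$Pg=D\cos(kx_1-\theta_{\s'})$. This mode contributes
$kD^2\sin\pi(\ell-n+1)\geqslant0$ to $\ft[g]$, so
$\ft[g^\perp]\leqslant2\gamma$. Let
$h_0:=Q\big(\xi(x_1)\sin2\pi x_2\big)$, where
$\xi:=\max\{0,1-\big||x_1|-\ell\big|\}$. If $\s'=1$, then $\ell\geqslant1$, and
in this case we multiply $\xi$ by $\operatorname{sgn}x_1$. Then
$h_0\in\op V^{\s'}$, $Ph_0=0$, $\ft[h_0]\leqslant C$, and
$q_+(h_0)=(\sin2\pi x_2,\chi_+)$ is a nonzero absolute constant. The claim
follows from
\[
2|q_+(h_0)|=|\ft[g^\perp,h_0]|\leqslant C\gamma^{1/2}.
\]

Let $y$ be the function of parity $\s'$ equal to $e^{-\mu(x_1-\ell)}\chi_+$ for
$x_1>\ell$ and to zero for $|x_1|<\ell$. Then $\|y\|\asymp\e^{-1/2}$. Take
$f:=\bar y/\|y\|$ and write $Rf=(w,v)$. We have
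\[
(R-R^D)f=q_+(v)y+v,\qquad w'(\ell)=\tfrac12\|y\|-\mu q_+(v).
\]
The two terms in $(R-R^D)f$ are orthogonal. So its norm $r$ satisfies
$|q_+(v)|\leqslant C\e^{1/2}r$ and $\|v\|\leqslant r$. Taking $h=g$ in
\eqref{core}, we get $2q_+(v)=\zeta(v,g)+2\gamma w'(\ell)$. Hence
\[
c\,\e^{-1/2}\leqslant\gamma\|y\|=|2(1+\mu\gamma)q_+(v)-\zeta(v,g)|
\leqslant C\big(\e^{1/2}+\e^2\sqrt{1+\ell}\big)r\leqslant C\e^{1/2}r .
\]
Thus $\e^2r\geqslant c\e$, and the proof is complete.
\end{proof}

We turn to \eqref{main3}. For $L>0$ we have $\|\Theta\|^2=1/\RE\nu+M$. The
imaginary parts of $\nu$ and $-\l$ have the same sign, and therefore
\[
|2\nu+\alpha-\l M|\asymp1+M+|\alpha|,\qquad
\|\op K\|\asymp\frac{1+M}{1+M+|\alpha|}.
\]
By Theorem~\ref{th2}, $M\asymp L$. If $\ell\geqslant\ell_*$, then
$|\alpha|\asymp d/\e$, and so $\|\op K\|\asymp\eta/(\eta+d)$. Since
$d\leqslant1$, we have $\min\{\eta,1\}\leqslant2\eta/(\eta+d)$. The upper bound
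in \eqref{main3} now follows from \eqref{main2}. The lower bound is a suitable
convex combination of the inequalities
\[
\|\op R-\op R^D\|\geqslant\|\op K\|-C\min\{\eta,1\},\qquad
\|\op R-\op R^D\|\geqslant c\min\{\eta,1\}.
\]
If $\ell<\ell_*$, then $d\asymp1$, $\eta\asymp\e$ and $\|\op K\|\leqslant C\e$.
In this case \eqref{main3} follows directly from \eqref{main2} and
Lemma~\ref{low}. Theorem~\ref{th3} is proved. \qed

Part (i) of Corollary~\ref{cor} is immediate from \eqref{main3}. In part (ii),
$\eta\to0$, and Theorem~\ref{th2} gives
\[
\alpha=-\frac{\ell-\ell_n}{\e}\,\frac{\ell+\ell_n}{\ell}\,\frac{b_n}{\ell_n}
\to-\beta\tau,\qquad M=\frac{Lm_n}{\ell_n}\to L_0 .
\]
Since $I_\e^*\Theta=e_\s$, estimate \eqref{main2} shows that
\[
I_\e^*\op RI_\e\to(\op H^D-\l)^{-1}
+\frac{e_\s\otimes e_\s}{2\nu-\beta\tau-\l L_0}.
\]
Substitution into \eqref{bc} identifies the limit with $\op R_0$. If $L_0=0$,
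then $\|\Theta-I_\e e_\s\|^2=M\to0$, which gives the last claim of (ii). For
part (iii) take $\e=L/(\ell_n+\tau L/\ell_n)$, with $n\to\infty$ of a given
parity. \qed

\section{Proof of Theorem~\ref{th4}}

We rescale to $\Omega$. Let $Q$ remove the modes $\chi_1,\dots,\chi_N$ in the
corresponding half-cylinders, and let $q(Qu)\in\C^N$ be their amplitudes at the
bases. These amplitudes are determined by the traces of $Qu$ from the bounded
part of $\Omega$, so $q$ is bounded on $\op V:=QV$. All remaining transverse
modes lie above $E$ by a fixed gap. Hence $\ft$ is again coercive on $\op V$ up
to a compact term. Its kernel $\op N$ is finite-dimensional and corresponds to
the bounded solutions, and $q(\op N)=K$.

Let $\op X$ be the $L_2$-orthogonal complement of $\op N$ in $\op V$. By the
Fredholm alternative, $S$ exists and satisfies \eqref{Sest}. The proof of
Lemma~\ref{comp} applies with $N$ half-lines in place of two and with
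$\ell=L=0$. Therefore $\e^2\|R-G_Y\|\leqslant C\e$.

Choose a real basis $v_j$ of $\op N$ that diagonalizes both $\|v\|^2$ and
$|q(v)|^2$. The elements with $q(v_j)=0$ form an orthogonal basis of the
threshold eigenspace. Their terms in \eqref{krein} add up to $-\zeta^{-1}$
times the eigenprojection. We normalize the other elements by $|q(v_j)|=1$, so
that their vectors $q(v_j)$ form an orthonormal basis of $K$. With the sum
taken over these elements,
\[
I_1(\op H_K-\zeta)^{-1}I_1^*=R^D+\mu^{-1}\sum_je_j\otimes e_j .
\]
Up to an error $O(\e)$, the operator in the theorem is thus unitarily
equivalent to
\[
\frac{\e^2}{\mu}\sum_j
\Big(\frac{(v_j+e_j)\otimes(v_j+e_j)}{1+\mu\|v_j\|^2}-e_j\otimes e_j\Big).
\]
If $K=\{0\}$, the sum is empty. Otherwise $\|e_j\|\asymp\e^{-1/2}$ shows that
this operator has norm $O(\e^{1/2})$. Applied to $\bar e_j/\|e_j\|$, it gives a
function whose $Q$-component is
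$\e^2\mu^{-1}(1+\mu\|v_j\|^2)^{-1}\|e_j\|\,v_j$. The norm of this component is
of exact order $\e^{1/2}$, which completes the proof. \qed

\end{document}
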